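\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title[Exponential decay with sparse damping]{Exponential decay for the semilinear plate equation with sparse damping and nonlinearities of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theorem of Simsek and Khanmamedov on the uniform exponential decay for the semilinear plate equation in $\R^n$ damped outside a ball. For every globally Lipschitz defocusing nonlinearity, it is enough to damp on $S\times\R^{n-1}$, where $S$ is a thick measurable set. In the superlinear case we remove the growth restriction and allow the damping to act only on a sparse grid. For the remaining nonlinearities we obtain a decay rate independent of the data, and we show by an example that the multiplicative constant cannot always be uniform.
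\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the decay of the energy for the problem
\begin{gather}
u_{tt}+\Delta^2u+a(x)u_t+\alpha u+f(u)=0,\quad (t,x)\in(0,\infty)\times\R^n, \tag{1.1}\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x),\quad x\in\R^n. \tag{1.2}
\end{gather}
Throughout, $\alpha>0$ and
\begin{gather}
a\in L^\infty(\R^n),\quad a\ge0\ \text{ a.e.}, \tag{1.3}\\
f:\R\to\R\text{ is locally Lipschitz},\quad f(s)s\ge0\ \text{ for all }s. \tag{1.4}
\end{gather}
In part of the paper we also use the growth condition
\begin{equation}
n\le3,\quad\text{or}\quad |f'(s)|\le C(1+|s|^{p-1})\ \text{ a.e., with } p\ge1,\ (n-4)p\le n. \tag{1.5}
\end{equation}
With $F(s)=\int_0^sf$, the energy of a solution is
\[
E(t)=\frac12\int_{\R^n}\big(u_t^2+|\Delta u|^2+\alpha u^2\big)dx+\int_{\R^n}F(u)\,dx .
\]
Under (1.3)--(1.5), the map $u\mapsto f(u)$ is Lipschitz from bounded subsets of $H^2(\R^n)$ to $L^2(\R^n)$. Hence each $(u_0,u_1)\in H^2\times L^2$ generates a unique solution in $C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$, and
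\begin{equation}
E(t)+\int_s^t\!\!\int_{\R^n}a\,u_t^2=E(s),\quad 0\le s\le t. \tag{1.6}
\end{equation}
When (1.5) is not assumed, a weak solution means a distributional solution such that $f(u)\in L^1_{loc}$ and $(u,u_t)$ is weakly continuous in $H^2\times L^2$. We say that the decay is \emph{uniform} if
\begin{equation}
E(t)\le CE(0)e^{-\gamma t},\quad t\ge0, \tag{1.7}
\end{equation}
with $C$ and $\gamma>0$ independent of the initial data.

Answering a question of Zuazua \cite{Z}, Simsek and Khanmamedov \cite{SK} proved uniform decay when $a\ge a_0>0$ outside a ball and $f\in C^1$ satisfies (1.4) and the power bound in (1.5). They require in addition that either $f'$ is bounded and $f(s)/s$ has limits at $\pm\infty$, or $f(s)s\ge(2+\delta)F(s)$ for all $s$. For bounded plates damped near the whole boundary, see \cite{AKS,ET}. Recently Loyola \cite{L} treated compact manifolds of dimension at most three, with damping on any open set from which the Schr\"odinger equation is observable. There $f$ is analytic, $C$ and $\gamma$ depend on a bound for $E(0)$, and it is left open whether this dependence of $C$ can be dropped. For linear fractional Klein--Gordon equations on the line, the role of thick damping regions was identified in \cite{G,IS}. Uniform decay without growth restrictions is known for the Klein--Gordon equation damped outside a ball, by the work of Aloui, Ibrahim and Nakanishi \cite{AIN}. See also \cite{LM} for the cubic Schr\"odinger equation on the torus.

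Our aim is to weaken the hypotheses of \cite{SK} on both $a$ and $f$. We consider two kinds of damping regions. The first is described by the condition
\begin{equation}
\begin{gathered}
a\ge a_0>0\ \text{ a.e. in }\omega=S\times\R^{n-1},\\
|S\cap(y,y+\ell)|\ge\theta\ell\ \text{ for all }y\in\R,
\end{gathered}\tag{1.8}
\end{equation}
where $S\subset\R$ is measurable and $\ell,\theta>0$. Such a set $S$ is called thick. It may have empty interior, and for $n\ge2$ whole hyperplanes may miss $\omega$. The second is a grid with period $\ell$ and walls of thickness $2d\in(0,\ell]$:
\begin{equation}
a\ge a_0>0\ \text{ a.e. in }\Gamma_d=\{x:\operatorname{dist}(x_j,\ell\Z+\ell/2)<d\text{ for some }j\}. \tag{1.9}
\end{equation}
Note that (1.9) implies (1.8). Superlinearity will be needed only at infinity: for some $\delta,s_0>0$,
\begin{equation}
f(s)s\ge(2+\delta)F(s),\quad |s|\ge s_0. \tag{1.10}
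\end{equation}

The asymptotic compactness argument of \cite{SK} relies on the boundedness of the undamped region. In its place we prove a Carleman estimate with a bounded, time independent weight adapted to $S$ (Lemma 2.2), and apply it to the differences $u(t+r)-u(t)$. In the superlinear case we use Morawetz multipliers. For wide walls they give the decay by themselves (Lemma 3.2). For thin walls they show that the space-time boxes carrying large energy are controlled by the dissipation, and the Carleman estimate takes care of the other boxes (Lemma 3.4).

Several ingredients come from earlier work. Splitting the plate operator into two Schr\"odinger operators is classical \cite{Le}. Weights depending on one space variable appear in \cite{MOR}, and in \cite{AKS} for plates on the whole time axis. The idea of reaching arbitrary growth through Morawetz estimates that are independent of $f$, combined with a superlinear truncation, is due to \cite{AIN}.

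We now state the results.

\begin{theorem}
Let (1.3)--(1.5) and (1.8) hold.

$(i)$ (Globally Lipschitz nonlinearity). If $f'\in L^\infty(\R)$, then all solutions satisfy (1.7) with the same $C$ and $\gamma>0$.

$(ii)$ (General nonlinearity). There is $\gamma>0$ such that, for each $R\ge1$, all solutions with $E(0)\le R$ satisfy (1.7) with a constant $C=C(R)$.

Conversely, if (1.3)--(1.5) hold, $a$ depends only on $x_1$ and the conclusion of $(ii)$ is true, then (1.8) holds for some $a_0,S,\ell,\theta$.
\end{theorem}

\begin{theorem}
Let (1.3), (1.4), (1.9) and (1.10) hold, together with one of the following conditions.

$(i)$ (Arbitrary growth). $f(s)s\ge2F(s)$ for all $s$, and $d\ge d_*\log(3+\ell)$, where $d_*$ is a constant determined by $n$, $\alpha$ and $f$.

$(ii)$ (Arbitrarily thin walls). $F(\pm s_0)>0$, and $|f'(s)|\le C(1+|s|^{p-1})$ a.e., with $p>1$ and $(n-2)p\le n$.

Then there are $C$ and $\gamma>0$ such that, for every $(u_0,u_1)\in H^2\times L^2$ with $F(u_0)\in L^1$, problem (1.1)--(1.2) has a global weak solution satisfying (1.7). If (1.5) holds, as it always does in case $(ii)$, this is the unique solution described above.
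\end{theorem}

\begin{theorem}
Let $f(s)=s\log(1+s^2)$, and let $a$ satisfy (1.3) and vanish a.e. in some ball. Then there are $c>0$ and solutions with arbitrarily large $E(0)$ such that
\[
E(t)\ge\tfrac14E(0)\quad\text{for }0\le t\le c\sqrt{\log E(0)} .
\]
In particular, the decay is not uniform.
\end{theorem}

\begin{remark}
If $a\ge a_0$ for $|x|\ge r_0$, then (1.9) holds with any $d>0$ and $\ell=2(r_0+d)$. Taking $d$ large, we see that Theorems 1.1$(i)$ and 1.2$(i)$ contain the two cases of \cite[Theorem 1.1]{SK}. The limits of $f(s)/s$ are no longer needed in the first case, nor the growth bound in the second, and in both the damping region may have arbitrarily small density. Theorem 1.2$(i)$ covers $|s|^{p-1}s$ for all $p>1$, $\sinh s$ and $se^{s^2}$, in every dimension. For beams and plates ($n\le2$), Theorem 1.2$(ii)$ covers all powers and all grids. We make no claim about uniqueness when (1.5) fails.
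\end{remark}

\begin{remark}
The function in Theorem 1.3 is analytic and satisfies (1.4), (1.5) and $f(s)s\ge2F(s)$. So $C$ must in general depend on $R$ in Theorem 1.1$(ii)$, and $\delta=0$ is not allowed in Theorem 1.2. The proof applies without change to the hinged plates of \cite{L}. It gives a negative answer to the question mentioned above, for any fixed rate, whenever the damping vanishes on a nonempty open set.
\end{remark}

\section{Proof of Theorem 1.1}

We write $P=\partial_t^2+\Delta^2$. The $L^2$ norm of a function over its whole domain is denoted by $\|\cdot\|$, and its $L^2$ norm over a set $A$ by $\|\cdot\|_A$. The first two lemmas concern functions of one variable.

\begin{lemma}
Let $J=(0,1)$, $\theta>0$ and $N\ge1$. There is $C=C(\theta,N)$ such that, for every measurable $A\subset J$ with $|A|\ge\theta$,
\begin{align}
\|w\|_{H^3(J)}&\le C\big(\|w\|_A+\|(\partial^2+\mu_1)(\partial^2+\mu_2)w\|_J\big),&&|\mu_1|,|\mu_2|\le N, \tag{2.1}\\
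\|w\|_{H^1(J)}&\le C\big((1+|\mu|)^{1/2}\|w\|_A+\|w''+\mu w\|_J\big),&&\mu\ge-N, \tag{2.2}
\end{align}
for $w\in H^4(J)$ and $w\in H^2(J)$, respectively.
\end{lemma}

\begin{proof}
If (2.1) fails, there are $w_k,A_k,\mu_{1k},\mu_{2k}$ with $\|w_k\|_{H^3}=1$ for which the bracket on the right tends to zero. Then $w_k$ is bounded in $H^4(J)$. A subsequence converges in $H^3(J)$ to a nonzero solution $w$ of a linear differential equation with constant coefficients, and $\|w\|_{A_k}\to0$. As $w$ has finitely many zeros, $|\{|w|\le\varepsilon\}|\le\theta/2$ for some $\varepsilon>0$. Thus $\|w\|_{A_k}^2\ge\varepsilon^2\theta/2$, a contradiction. The same argument proves (2.2) for $|\mu|\le N$.

Let $\mu=\nu^2$ with $\nu\ge1$. We may take $w$ real. With $h=w''+\mu w$, we have
\[
w(x)=b\cos(\nu x+\phi)+z(x),\quad z(x)=\nu^{-1}\int_0^x\sin(\nu(x-y))h(y)\,dy,
\]
and $\nu|z|+|z'|\le2\|h\|_J$. The set $\{x\in J:|\cos(\nu x+\phi)|\le\varepsilon\}$ has measure at most $C\varepsilon$, uniformly in $\nu\ge1$ and $\phi$. Hence $|b|\le C\|w-z\|_A\le C(\|w\|_A+\nu^{-1}\|h\|_J)$, and (2.2) follows.
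\end{proof}

We now construct the weight. Let $S$ be as in (1.8), and let $\lambda\ge1$ be such that $\lambda\ell$ is an integer. Dividing $(k\ell,(k+1)\ell)$, $k\in\Z$, into equal parts, we find in it an interval $I_k=(y_k,y_k+1/\lambda)$ with $|S\cap I_k|\ge\theta|I_k|$. Put $I=\bigcup_kI_k$ and
\[
\varphi_0(x)=\tfrac12(x-y_k)(x-y_{k+1}),\quad y_k\le x\le y_{k+1}.
\]
Then $\varphi_0$ is bounded, $|\varphi_0'|\le\ell$, and $\varphi_0''=1-\frac12\sum_k(y_{k+1}-y_{k-1})\delta_{y_k}$, where $\delta_y$ is the Dirac mass at $y$. Fix $0\le\zeta\in C_c^\infty(0,1)$ with $\int\zeta=1$, and set
\[
\varphi=\lambda\,\varphi_0*\big(\lambda\zeta(\lambda\,\cdot)\big),\qquad\rho=e^\varphi .
\]
The function $\varphi$ is bounded together with all its derivatives, and
\begin{equation}
|\varphi'|\le\ell\lambda,\quad|\varphi''-\lambda|\le C\lambda^2\mathbf 1_I,\quad|\varphi^{(4)}|\le C\lambda^4\mathbf 1_I, \tag{2.3}
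\end{equation}
with $C=C(\ell)$. In particular, $\rho$ varies by a factor of at most $e^\ell$ on each $I_k$.

\begin{lemma}
There is $C=C(\ell,\theta)$ such that, for all $\lambda$ as above, all $\sigma,\tau\ge0$ and all $z\in H^4(\R)$, the functions $v=\rho z$ and $h=(\partial^2-\sigma)^2z-\tau^2z$ satisfy
\begin{equation}
\|v''-\sigma v\|+(1+\tau)\|v\|\le C\lambda^{-1/2}\|\rho h\|+C\lambda^4(1+\tau)\|v\|_S . \tag{2.4}
\end{equation}
\end{lemma}

\begin{proof}
We begin with a second order operator. For $w\in H^2(\R)$, $\mu\in\R$ and $W=\rho w$,
\begin{equation}
\rho(w''+\mu w)=\big[W''+(\varphi'^2+\mu)W\big]-\big[2\varphi'W'+\varphi''W\big]. \tag{2.5}
\end{equation}
The operator in the second bracket is antisymmetric, so
\begin{equation}
\operatorname{Re}\big(\rho(w''+\mu w),W\big)=-\|W'\|^2+\|\varphi'W\|^2+\mu\|W\|^2 . \tag{2.6}
\end{equation}
Squaring (2.5), keeping only the cross term and integrating by parts, we get
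\[
\|\rho(w''+\mu w)\|^2\ge\int4\varphi''\big(|W'|^2+|\varphi'W|^2\big)-\int\varphi^{(4)}|W|^2 .
\]
Also $\int\varphi''|W|^2=-2\operatorname{Re}(\varphi'W,W')\le\|W'\|^2+\|\varphi'W\|^2$. By (2.3), these two inequalities give
\begin{equation}
\lambda^{1/2}\big(\|W'\|+\|\varphi'W\|\big)+\lambda\|W\|\le C\big(\|\rho(w''+\mu w)\|+\mathcal N(w)\big), \tag{2.7}
\end{equation}
where $\mathcal N(w)=\lambda\|\rho w'\|_I+\lambda^2\|\rho w\|_I$.

Let $L_\pm=\partial^2-\sigma\pm\tau$, so that $h=L_+L_-z=L_-L_+z$. Let $N=2\ell^2+1$, so that $\varphi'^2\le N\lambda^2/2$.

\textbf{Case 1:} $\sigma+\tau\le N\lambda^2$. Put $Y=\|\rho h\|+\lambda^4\|v\|_S$. Rescaling (2.1) to $I_k$, inserting the weight and summing the squares over $k$, we obtain
\[
\lambda^{4-j}\|\rho z^{(j)}\|_I\le CY,\quad j=0,1,2,3 .
\]
Therefore $\mathcal N(L_\pm z)\le CY$ and $\mathcal N(z)\le C\lambda^{-2}Y$. Estimate (2.7) with $w=L_\pm z$ and $\mu=-\sigma\mp\tau$ gives $\|\rho L_\pm z\|\le C\lambda^{-1}Y$. Taking the sum and the difference of $L_\pm z$, we find
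\[
\|\rho(z''-\sigma z)\|+\tau\|v\|\le C\lambda^{-1}Y .
\]
Now (2.7) with $w=z$ and $\mu=-\sigma$ gives $\|v'\|+\|\varphi'v\|+\|v\|\le C\lambda^{-3/2}Y$. By (2.5) and (2.3),
\begin{align*}
\|v''-\sigma v\|&\le\|\rho(z''-\sigma z)\|+C\lambda\big(\|v'\|+\|\varphi'v\|+\|v\|\big)+C\lambda^2\|v\|_I\\
&\le C\lambda^{-1/2}Y .
\end{align*}
This proves (2.4) in Case 1.

\textbf{Case 2:} $\sigma+\tau>N\lambda^2$. Put $g=\rho L_+z$. Identity (2.6) with $w=L_+z$ and $\mu=-\sigma-\tau$ gives
\begin{equation}
(\sigma+\tau)\|g\|\le2\|\rho h\| . \tag{2.8}
\end{equation}
From now on we take $w=z$ and $\mu=\tau-\sigma$. By (2.6), $\|v'\|^2\le C(\sigma+\tau)\|v\|^2+\|g\|\|v\|$. Since $1\le\lambda^2\le\sigma+\tau$, (2.5) yields
\begin{equation}
\|v''-\sigma v\|+(1+\tau)\|v\|\le C\|g\|+C(\sigma+\tau)\|v\| . \tag{2.9}
\end{equation}
If $\mu\le-N\lambda^2$, then (2.6) gives $\|v\|\le2\lambda^{-2}\|g\|$, and (2.4) follows from (2.8) and (2.9).

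Let $\mu>-N\lambda^2$. Rescaling (2.2), we get
\[
\mathcal N(z)\le C\|g\|+C\lambda(\lambda^2+|\mu|)^{1/2}\|v\|_S .
\]
We claim that
\[
\|v\|\le C\lambda^{-1}\|g\|+C\lambda\|v\|_S .
\]
For $|\mu|\le N\lambda^2$ this follows directly from (2.7). For $\mu>N\lambda^2$, (2.6) gives $\|v\|\le\mu^{-1/2}\|v'\|+\mu^{-1}\|g\|$, while (2.7) gives $\|v'\|\le C\|g\|+C\lambda\mu^{1/2}\|v\|_S$. This proves the claim. Since $\sigma+\tau\le2\tau+N\lambda^2\le C\lambda^2(1+\tau)$, the claim together with (2.8) and (2.9) implies (2.4).
\end{proof}

Let $\cH^j$ be the space of functions on $\R\times\R^n$ with finite norm $\|(1+|\tau|+|\xi|^2)^{j/2}\hat w(\tau,\xi)\|$. Thus $\cH^2=L^2(\R;H^2)\cap H^1(\R;L^2)$. The case $j=1$ of the next lemma will be used only in Section 3.

\begin{lemma}
Let $\omega$ be as in (1.8), let $j\in\{1,2\}$, and let $V(t,x)$ be a measurable function such that $\|Vv\|\le K\|v\|_{\cH^j}$ for all $v\in\cH^j$. If $w\in\cH^2$ and $Pw+Vw=h\in L^2(\R;H^{j-2})$, then
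\[
\|w\|_{\cH^j}\le C\big(\|h\|_{L^2(\R;H^{j-2})}+\|w\|_{\R\times\omega}+\|w_t\|_{\R\times\omega}\big),\quad C=C(n,\ell,\theta,K).
\]
\end{lemma}

\begin{proof}
Write $x=(x_1,x')$ and $\rho=\rho(x_1)$. Let $m=(1+|\tau|+|\xi'|^2)^{1/2}$, and denote the corresponding Fourier multiplier by the same letter. It commutes with $\rho$.

Suppose that $y\in\cH^2$ and $m^{j-2}Py\in L^2$. For a.e. $(\tau,\xi')$, the Fourier transform of $y$ in $(t,x')$ belongs to $H^4(\R)$ as a function of $x_1$. We apply (2.4) to it with the parameters $|\xi'|^2$ and $|\tau|$, multiply by $m^{j-2}$, square and integrate. As $1\le m^2\le1+|\tau|+|\xi|^2$, we obtain
\begin{equation}
\|\rho y\|_{\cH^j}\le C\lambda^{-1/2}\|\rho\,m^{j-2}Py\|+C_\lambda\big(\|y\|_{\R\times\omega}+\|y_t\|_{\R\times\omega}\big). \tag{2.10}
\end{equation}

Next we write $h=Pz+h_0$ with
\[
\|z\|_{\cH^2}+\|m^{j-2}h_0\|\le C\|h\|_{L^2(\R;H^{j-2})}.
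\]
For $j=2$ take $z=0$. For $j=1$ take $\hat z=\mathbf 1_{\{|\xi_1|\ge2m\}}\hat h/(|\xi|^4-\tau^2)$. The bound holds because $|\xi|^4-\tau^2\ge c(1+|\tau|+|\xi|^2)^2$ where $|\xi_1|\ge2m$, and $1+|\xi|^2\le5m^2$ elsewhere.

The function $y=w-z$ solves $Py=-Vy-Vz+h_0$, and
\[
\|\rho\,m^{j-2}(Vy)\|\le\|V\rho y\|\le K\|\rho y\|_{\cH^j}.
\]
We fix $\lambda$ so large that this term is absorbed by the left side of (2.10). Since $\|Vz\|\le K\|z\|_{\cH^2}$ and multiplication by $\rho^{\pm1}$ is bounded in $L^2$ and in $\cH^j$, the lemma follows.
\end{proof}

In the sequel we use the notation
\[
e_0(z)=z_t^2+|D^2z|^2+|\nabla z|^2+z^2,\qquad e(u)=e_0(u)+f(u)u,
\]
and $w^r(t)=u(t+r)-u(t)$ for $0\le r\le1$.

\begin{lemma}
Let (1.3)--(1.5) hold. There is $C=C(n,\alpha,\|a\|_{L^\infty})$ such that every solution satisfies
\begin{align}
\int_s^t\!\!\int_{\R^n}e(u)&\le C\int_s^t\!\!\int_{\R^n}u_t^2+CE(0),\quad0\le s\le t, \tag{2.11}\\
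\int_0^\infty\!\!\int_{\R^n}e(u)&\le C\sup_{0\le r\le1}\int_0^\infty\!\!\int_{\R^n}e_0(w^r)+CE(0). \tag{2.12}
\end{align}
Moreover, if $\int_t^\infty E\le AE(t)$ for all $t\ge0$, then $E(t)\le E(0)e^{1-t/A}$.
\end{lemma}

\begin{proof}
Multiplication of (1.1) by $u$ gives
\[
\frac d{dt}\int\big(uu_t+\tfrac12au^2\big)+\int\big(|\Delta u|^2+\alpha u^2+f(u)u\big)=\int u_t^2,
\]
which implies (2.11). Then (2.12) follows from the identity
\[
u_t(t)=w^1(t)-\int_0^1w_t^r(t)\,dr .
\]
The last assertion is a classical lemma of Haraux (see \cite{K}). Indeed, $e^{t/A}\int_t^\infty E$ is nonincreasing, so $AE(t+A)\le\int_t^\infty E\le AE(0)e^{-t/A}$.
\end{proof}

We turn to the proof of Theorem 1.1. Let $E(0)\le R$ and $w=w^r$. Then
\begin{equation}
Pw+Vw=-aw_t,\qquad V=\alpha+\frac{f(u(t+r))-f(u(t))}{u(t+r)-u(t)}, \tag{2.13}
\end{equation}
where the quotient is taken to be zero if $w=0$. Since $w(t)=\int_t^{t+r}u_t$, identity (1.6) gives
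\begin{equation}
\int_0^\infty\!\!\int_{\R^n}a\,(w^2+w_t^2)\le5E(0). \tag{2.14}
\end{equation}
The norm $\|u(t)\|_{H^2}$ is bounded in terms of $R$. We have $H^2\subset L^\infty$ if $n\le3$, and $H^2\subset L^{2p}$ otherwise. So (1.5) and H\"older's inequality provide a constant $K_R$ such that
\[
\|V(t)v\|\le K_R\|v\|_{H^2}\quad(v\in H^2),\qquad\int F(u(t))\le K_R\|u(t)\|_{H^2}^2 .
\]
If $f'\in L^\infty$, then $K_R$ does not depend on $R$.

Let $T>1$, and let $\beta\in C_c^\infty(0,T+1)$ be equal to $1$ on $[1,T]$, with $C^2$ norm bounded independently of $T$. Extend $V$ by zero to $t<0$. Then $\beta w\in\cH^2$ and
\[
(P+V)(\beta w)=-\beta aw_t+2\beta'w_t+\beta''w .
\]
The derivatives of $\beta$ are supported in two intervals of length one. Hence Lemma 2.3 with $j=2$, (2.14) and (1.6) give
\[
\int_0^T\!\!\int_{\R^n}e_0(w)\le C_RE(0),
\]
uniformly in $T$ and $r$. By (2.12), $\int_0^\infty E\le A_RE(0)$, where $A_R$ depends on $R$ only through $K_R$. The same holds with any initial time, so by Lemma 2.4
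\[
E(t)\le E(0)e^{1-t/A_R}.
\]
This proves $(i)$. In the general case, $E(t_R)\le1$ for $t_R=A_R(1+\log R)$. Starting again at time $t_R$, we get $(ii)$ with $\gamma=1/A_1$ and $C(R)=e^{1+\gamma t_R}$.

For the converse, it suffices to find $\ell,c>0$ such that $\int_y^{y+\ell}a\ge c$ for all $y$, because then the set $S=\{a\ge c/(2\ell)\}$ is thick. If there are no such constants, some translates $a_k$ of $a$ tend to zero in $L^1_{loc}$. Fix nonzero initial data, and let $u^k$ and $U$ be the solutions with the damping coefficients $a_k$ and $0$. The difference $z=u^k-U$ has zero initial data and solves
\[
Pz+\alpha z+a_kz_t=f(U)-f(u^k)-a_kU_t .
\]
For each $T$ we have $a_kU_t\to0$ in $L^2((0,T)\times\R^n)$. The energy estimate and Gronwall's lemma give $(z,z_t)(T)\to0$ in $H^2\times L^2$. Since $U$ conserves energy, the energy of $u^k$ at time $T$ tends to $E(0)$. But, by translation, all $u^k$ satisfy (1.7) with the same constants. For large $T$ this is a contradiction, and Theorem 1.1 is proved.

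\section{Proof of Theorem 1.2}

In the four lemmas of this section we assume (1.3)--(1.5) and (1.9). Condition (1.5) is removed at the end. We let $g$ stand for either $f$ or $0$, and put
\[
\Psi_g(s)=g(s)s-2\int_0^sg,\qquad e_g(z)=e_0(z)+g(z)z .
\]
Repeated indices are summed.

\begin{lemma}
Let $z\in C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$ solve $Pz+g(z)=h$, where $h\in L^2_{loc}([0,\infty);L^2)$. Let the function $\eta(x)$ and the vector field $q(x)$ be smooth and bounded with all their derivatives, and let $\mathcal Mz=q\cdot\nabla z+\frac12(\operatorname{div}q)z$. Then
\begin{multline}
\frac d{dt}\int\eta zz_t+\int\eta\big(|D^2z|^2+g(z)z-z_t^2\big)\\
=\int\eta hz-\int\big(2\partial_i\eta\,\partial_jz+z\,\partial_{ij}\eta\big)\partial_{ij}z, \tag{3.1}
\end{multline}
\begin{multline}
\frac d{dt}\int z_t\mathcal Mz+\int\Big(2\partial_iq_k\,\partial_{kj}z\,\partial_{ij}z+\tfrac12(\operatorname{div}q)\Psi_g(z)\Big)\\
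=\int h\mathcal Mz-\int\Big(\partial_{ij}q_k\,\partial_kz+(\partial_i\operatorname{div}q)\partial_jz+\tfrac12(\partial_{ij}\operatorname{div}q)z\Big)\partial_{ij}z . \tag{3.2}
\end{multline}
\end{lemma}

\begin{proof}
Mollify the equation $Pz=h-g(z)$ in $x$, and multiply it by $\eta z^\varepsilon$ or by $\mathcal Mz^\varepsilon$, where $z^\varepsilon$ is the mollified function. Use $\int\phi\,\Delta^2z^\varepsilon=\int\partial_{ij}\phi\,\partial_{ij}z^\varepsilon$. Since $\mathcal M$ is antisymmetric, $\int z_t^\varepsilon\mathcal Mz_t^\varepsilon$ and $\int\partial_{ij}z^\varepsilon\mathcal M\partial_{ij}z^\varepsilon$ vanish. The remaining terms pass to the limit, because $h-g(z)\in L^2_{loc}([0,\infty);L^2)$. Finally, with $G(s)=\int_0^sg$ we have $G(z(t))\in W^{1,1}(\R^n)$, and therefore $\int g(z)\mathcal Mz=\frac12\int(\operatorname{div}q)\Psi_g(z)$.
\end{proof}

\begin{lemma}
Suppose that
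\begin{equation}
\Psi_f(s)\ge0,\qquad f(s)s\le K\big(\Psi_f(s)+s^2\big),\quad s\in\R . \tag{3.3}
\end{equation}
There is $d_*=d_*(n,\alpha,K)\ge1$ such that, if $d\ge d_*\log(3+\ell)$, then every solution satisfies
\begin{equation}
\int_0^\infty\!\!\int_{\R^n}e(u)\le CE(0), \tag{3.4}
\end{equation}
where $C$ depends only on $n,\alpha,K,\ell,a_0$ and $\|a\|_{L^\infty}$.
\end{lemma}

\begin{proof}
In this proof, $c$ denotes constants depending only on $n,\alpha,K$. Note that $d\ge1$ and $\ell\ge2$. Fix $T>0$ and put
\[
\mathcal I=\int_0^T\!\!\int_{\R^n}e(u),\qquad\mathcal J=\int_0^T\!\!\int_{\Gamma_1}e(u),\qquad\mathcal R=E(0)+\sqrt{E(0)\mathcal I}.
\]
We use Lemma 3.1 with $z=u$, $g=f$ and $h=-\alpha u-au_t$, integrated over $(0,T)$. By (1.6), the terms at $t=0,T$ and the terms containing $au_t$ are bounded by $C\mathcal R$.

Let $b_k=(k+\frac12)\ell$, $0<\varepsilon\le1$ and
\[
\eta(x)=\sum_{j=1}^n\sum_{k\in\Z}\exp\Big(-\varepsilon\sqrt{1+(x_j-b_k)^2}\Big).
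\]
Then $|\nabla\eta|\le\varepsilon\eta$ and $|D^2\eta|\le2\varepsilon\eta$. Consequently
\[
\int\eta|\nabla u|^2=-\int\eta u\Delta u+\frac12\int u^2\Delta\eta\le c\int\eta\big(|D^2u|^2+u^2\big),
\]
and the last integral in (3.1) is at most $c\varepsilon\int\eta(|D^2u|^2+u^2)$ in absolute value. We fix $\varepsilon=\varepsilon(n,\alpha)$ so small that it is absorbed, and obtain
\[
\int_0^T\!\!\int\eta\,e(u)\le c\int_0^T\!\!\int\eta u_t^2+C\mathcal R .
\]
We have $\eta\ge e^{-2}$ in $\Gamma_1$, $\eta\le c$ everywhere, and $\eta\le ce^{-\varepsilon d}$ outside $\Gamma_d$. By (1.9) and (1.6),
\begin{equation}
\mathcal J\le ce^{-\varepsilon d}\mathcal I+C\mathcal R . \tag{3.5}
\end{equation}

Next take $q_j(x)=\phi(x_j)$, where $\phi(0)=0$ and $\phi'(y)=1-\ell\sum_k\zeta(y-b_k)$, with $\zeta$ as in Section 2. The function $\phi$ is periodic. The derivatives of $q$ of orders one to three are bounded by $c\ell$. Outside $\Gamma_1$, the Jacobian matrix of $q$ is the identity and the higher derivatives vanish. Since $\int u\mathcal Mu=0$ and $0\le\Psi_f(s)\le f(s)s$, identity (3.2) gives
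\begin{equation}
\int_0^T\!\!\int\big(|D^2u|^2+\Psi_f(u)\big)\le c\ell\mathcal J+C\mathcal R . \tag{3.6}
\end{equation}
The Poincar\'e inequality on the intervals $b_k<x_1<b_{k+1}$ shows that $\|v\|^2\le c\ell^2(\|\partial_1v\|^2+\|v\|_{\Gamma_1}^2)$ for $v\in H^1(\R^n)$. Applying it to $u$ and to $\nabla u$, we get from (3.6)
\[
\int_0^T\!\!\int\big(u^2+|\nabla u|^2\big)\le c\ell^5\mathcal J+C\mathcal R .
\]
By (3.3) and (3.6), the integral of $f(u)u$ has the same bound. By (3.1) with $\eta=1$, so does the integral of $u_t^2$. Together with (3.5), this yields
\[
\mathcal I\le c\ell^5e^{-\varepsilon d}\mathcal I+C\mathcal R .
\]
If $d_*$ is large enough, then $c\ell^5e^{-\varepsilon d}\le\frac12$. Hence $\mathcal I\le CE(0)$, uniformly in $T$.
\end{proof}

For thin walls we localize. Let $Q=(-\ell/2,\ell/2)^n$. For $(k,\mathbf m)\in\Z\times\Z^n$ we call
\[
B=(k,k+1)\times(\ell\mathbf m+Q)
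\]
a \emph{box} of \emph{level} $k$, and put $B^*=(k-1,k+2)\times(\ell\mathbf m+3Q)$. The distance between two boxes is the distance between their indices in the maximum norm. Up to a null set, $B^*$ is the union of the $3^{n+1}$ boxes within distance one of $B$.

\begin{lemma}
Let (1.10) hold, and let $z,g,h$ be as in Lemma 3.1. For each $\varepsilon>0$ there is $C_\varepsilon$, independent of $z$ and $h$, such that for all boxes $B$ of level at least one
\[
\int_Be_g(z)\le\varepsilon\int_{B^*}e_0(z)+C_\varepsilon\int_{B^*}\big(az_t^2+z^2+h^2\big).
\]
\end{lemma}

\begin{proof}
By (1.4) and (1.10),
\begin{equation}
\tfrac{\delta}{2+\delta}\,g(s)s-Cs^2\le\Psi_g(s)\le g(s)s . \tag{3.7}
\end{equation}
We may assume that $\mathbf m=0$. Put
\[
Y=\int_{B^*}\Big(az_t^2+\big(e_0(z)^{1/2}+|h|\big)\big(|z|+|\nabla z|\big)\Big).
\]
We multiply (3.1) and (3.2) by a function $0\le\beta\in C_c^\infty(k-1,k+2)$ equal to $1$ on $(k,k+1)$, and integrate in $t$. If $\eta$ and $q$ are supported in $3Q$, then the time derivatives and the right hand sides contribute at most $CY$.

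Let $Q'=[-\frac{\ell+d}2,\frac{\ell+d}2]^n$. The set $Q'\setminus Q$ is a compact subset of $\Gamma_d\cap3Q$. Taking in (3.1) a function $0\le\eta\in C_c^\infty(\Gamma_d\cap3Q)$ equal to $1$ on this set, we get
\[
\int\beta\int_{Q'\setminus Q}\big(|D^2z|^2+g(z)z\big)\le CY .
\]
Let $\chi\ge0$ be smooth, supported in $Q'$ and equal to $1$ on $Q$. Identity (3.2) with $q=\chi(x)x$, together with (3.7) and the last estimate, gives
\[
\int\beta\int_{Q}\big(|D^2z|^2+g(z)z\big)\le CY .
\]
Then (3.1) with $\eta=\chi$ gives $\int_Bz_t^2\le CY$. Thus $\int_Be_g(z)\le CY$. It remains to use Young's inequality and the interpolation inequality $\|\nabla z\|_{3Q}^2\le\kappa\|D^2z\|_{3Q}^2+C_\kappa\|z\|_{3Q}^2$, valid for every $\kappa>0$.
\end{proof}

\begin{lemma}
Under the assumptions of Theorem 1.2$(ii)$, estimate (3.4) holds with a constant independent of the solution.
\end{lemma}

\begin{proof}
Fix an integer $T\ge10$ and $r\in[0,1]$, and let $w=w^r$. The constants below do not depend on $u$, $T$ or $r$. For a box of nonnegative level, put $e_B=\int_Be(u)$. By (2.11) and (1.6), the sum of $e_B$ over the boxes of any one level is at most $CE(0)$.

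\textbf{Step 1: boxes with large energy.} By (1.10) and $F(\pm s_0)>0$, we have $F(s)\ge c|s|^{2+\delta}$ for $|s|\ge s_0$, with $c>0$. Hence $s^2\le\kappa f(s)s+C_\kappa$ for every $\kappa>0$. Lemma 3.3 with $z=u$, $g=f$ and $h=-\alpha u-au_t$ therefore gives a constant $\Lambda>0$ such that, for boxes of level at least one,
\begin{equation}
e_B\le\frac1{4\cdot3^{n+1}}\sum_{B'\subset B^*}e_{B'}+C\int_{B^*}au_t^2+\frac\Lambda4 . \tag{3.8}
\end{equation}
Call $B$ \emph{heavy} if $e_B>\Lambda$. Let $\Sigma<\infty$ be the sum of $e_B$ over the heavy boxes of levels $1,\dots,T$. There are at most $\Sigma/\Lambda$ such boxes, and we sum (3.8) over them. On the right, the heavy $B'$ of levels $1,\dots,T$ contribute at most $\Sigma/4$. The same is true of the $B'$ that are not heavy, and of the terms $\Lambda/4$. The $B'$ of levels $0$ and $T+1$ and the damping terms contribute at most $CE(0)$. Hence $\Sigma\le CE(0)$. As $T$ is arbitrary, the sum of $e_B$ over all heavy boxes is at most $CE(0)$.

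Let $\mathcal U_i$ be the union of the boxes of nonnegative level that lie within distance $i$ of a heavy box or of a box of level $0$ or $T$. A box that is not heavy has smaller $e_B$ than any heavy box. Therefore
\begin{equation}
\int_{\mathcal U_4}e_0(w)\le C\int_{\mathcal U_5}e(u)\le CE(0). \tag{3.9}
\end{equation}

\textbf{Step 2: the other boxes.} Let $\{\psi_B\}$ be a partition of unity on $\R^{n+1}$ formed by translates of one function, with $0\le\psi_B\in C_c^\infty(B^*)$. Let $\Theta$ be the sum of $\psi_B$ over the boxes $B\not\subset\mathcal U_2$ of levels $0,\dots,T$. Then $\Theta$ is supported in $(0,T)\times\R^n$, and
\begin{equation}
\Theta=1\text{ on }B^*\text{ for every box }B\not\subset\mathcal U_4\text{ of level }0,\dots,T. \tag{3.10}
\end{equation}
In particular, the derivatives of $\Theta$ vanish a.e. outside $\mathcal U_4$. With $V$ as in (2.13), put $\widetilde V=V\mathbf 1_{\{\Theta\ne0\}}$. The function $W=\Theta w$ belongs to $\cH^2$ and solves
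\[
PW+\widetilde VW=h,\qquad h=-\Theta aw_t+[P,\Theta]w .
\]
The commutator is a sum of terms $b$ and $\partial_ib$, $1\le i\le n$, with $|b|\le C\mathbf 1_{\mathcal U_4}e_0(w)^{1/2}$. By (2.14) and (3.9),
\[
\|h\|_{L^2(\R;H^{-1})}^2\le CE(0).
\]

If $\Theta$ does not vanish identically on a box $B$, then neither $B$ nor the box following it in time is heavy. We use the parabolic Sobolev inequality \cite[Chapter II, Lemma 3.3]{LSU}
\[
\|u\|_{L^\nu(B)}^2\le C\int_Be_0(u),\qquad2\le\nu<\infty,\quad(n-2)\nu\le2(n+2).
\]
Since $(n-2)p\le n$, we may take $\nu=\max\{2,(p-1)(n+2)\}$. As $|V|\le C(1+|u(t)|^{p-1}+|u(t+r)|^{p-1})$, it follows that $\|\widetilde V\|_{L^{n+2}(B)}\le C$ for all boxes.

The Sobolev inequalities in $t$ and in $x$, combined with the bound $|\tau|^{\frac1{n+2}}|\xi|^{\frac n{n+2}}\le(|\tau|+|\xi|^2)^{1/2}$, give $\cH^1\subset L^{2(n+2)/n}(\R^{n+1})$. By H\"older's inequality,
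\[
\|\widetilde Vv\|^2\le C\sum_B\|v\|_{L^{2(n+2)/n}(B)}^2\le C\sum_B\|\psi_Bv\|_{\cH^1}^2\le C\|v\|_{\cH^1}^2 .
\]
The last inequality is obtained by interpolating its obvious analogues for $\cH^0$ and $\cH^2$. Since (1.9) implies (1.8), we can apply Lemma 2.3 with $j=1$. Using (2.14) again, we get
\begin{equation}
\|W\|^2+\|\widetilde VW\|^2\le CE(0). \tag{3.11}
\end{equation}

\textbf{Step 3: conclusion.} Apply Lemma 3.3 with $z=w$, $g=0$ and the right hand side $-aw_t-Vw$ to each box $B$ in (3.10). On $B^*\subset(0,T)\times\R^n$ we have $w=W$ and $Vw=\widetilde VW$. Summing over these boxes and using (2.14), (3.9) and (3.11), we obtain
\[
\int_0^T\!\!\int_{\R^n}e_0(w)\le3^{n+1}\varepsilon\int_0^T\!\!\int_{\R^n}e_0(w)+C_\varepsilon E(0).
\]
We take $\varepsilon$ small and let $T\to\infty$. Then (3.4) follows from (2.12).
\end{proof}

We can now complete the proof of Theorem 1.2. In case $(ii)$, (3.7) gives $F(s)\le\frac12f(s)s+Cs^2$, so $E\le C\int e(u)$. Lemma 3.4, applied with an arbitrary initial time, and Lemma 2.4 yield (1.7).

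Consider case $(i)$. Decreasing $\delta$, we may assume that $(n-4)(1+\delta)\le n$. Condition (3.3) holds with $K=\max\{(2+\delta)/\delta,L\}$, where $L$ is the Lipschitz constant of $f$ on $[-s_0,s_0]$. We take $d_*$ from Lemma 3.2. If (1.5) holds, then Lemmas 3.2 and 2.4 and the inequality $F(s)\le\frac12f(s)s$ give (1.7), with constants that depend on $f$ only through $K$.

If (1.5) fails, we truncate $f$ in the spirit of \cite{AIN}. By (1.10), the function $\Phi(s)=F(s)/|s|^{2+\delta}$ satisfies $s\Phi'(s)\ge0$ for $|s|\ge s_0$. Let $\chi\in C_c^\infty(-2,2)$, with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $k>s_0$ define $\Phi_k$ by
\[
\Phi_k(s)=\Phi(s)\ \text{ for }0<|s|\le k,\qquad\Phi_k'(s)=\chi(s/k)\Phi'(s)\ \text{ for }s\ne0,
\]
and put $F_k=|s|^{2+\delta}\Phi_k$, $F_k(0)=0$, $f_k=F_k'$. Then $0\le F_k\le F$, and $f_k$ is locally Lipschitz and equal to $f$ on $[-k,k]$. On each half-line $\pm s\ge2k$, $f_k$ is a constant multiple of $|s|^\delta s$. Moreover,
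\[
f_k(s)s-(2+\delta)F_k(s)=|s|^{2+\delta}s\Phi_k'(s)\ge0,\quad|s|\ge s_0 .
\]
So $f_k$ satisfies (1.4), (1.5) and (3.3), with the same $K$. Let $u^k$ be the solution with the nonlinearity $f_k$ and the data $(u_0,u_1)$, and let $E_k$ be its energy. Since $E_k(0)\le E(0)$, we have, uniformly in $k$,
\begin{equation}
E_k(t)\le CE(0)e^{-\gamma t},\qquad\int_0^\infty\!\!\int_{\R^n}f_k(u^k)u^k\le CE(0). \tag{3.12}
\end{equation}

We pass to the limit by the argument of Strauss \cite{S}. The sequence $(u^k,u_t^k)$ is bounded in $L^\infty(0,\infty;H^2\times L^2)$. Along a subsequence, $u^k\to u$ a.e. and in $C([0,T];L^2_{loc})$ for every $T$. For $k\ge N>0$,
\[
|f_k(s)|\le\max_{[-N,N]}|f|+N^{-1}f_k(s)s .
\]
By (3.12), the functions $f_k(u^k)$ are therefore uniformly integrable on bounded subsets of $[0,\infty)\times\R^n$. By Vitali's theorem, they converge to $f(u)$ in $L^1$ on these sets. The equation now shows that $\int u_t^k(t)\phi$ converges locally uniformly in $t$ for each $\phi\in C_c^\infty(\R^n)$. Thus $u$ is a weak solution of (1.1)--(1.2), and $(u^k,u_t^k)(t)\to(u,u_t)(t)$ weakly in $H^2\times L^2$ for every $t$. Weak lower semicontinuity and Fatou's lemma give $E(t)\le\liminf_kE_k(t)$. By (3.12), $u$ satisfies (1.7), and Theorem 1.2 is proved.

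\section{Proof of Theorem 1.3}

Let $a=0$ a.e. in a ball $D$, and fix a real $\phi\in C_c^\infty(D)$ with $\|\phi\|=1$. For $A\ge e$ put $M=\log A^2\ge2$. Let $u$ be the solution with $u_0=0$ and $u_1=A\sqrt M\phi$, and let $v=u/A$. Then $E(0)=\frac12A^2M$. For $|s|\ge A$,
\[
F(s)=\tfrac12\big((1+s^2)\log(1+s^2)-s^2\big)\ge\tfrac14Ms^2 .
\]
Since $\int F(u(t))\le E(0)$, the integral of $v(t)^2$ over $\{|v(t)|\ge1\}$ is at most $2$. Hence
\begin{equation}
\int_Dv(t)^2\le|D|+2,\quad t\ge0 . \tag{4.1}
\end{equation}
We have $f(Av)/A=Mv+v\log(A^{-2}+v^2)$. As $\log v^2\le\log(A^{-2}+v^2)\le\log(1+v^2)$, the last term is bounded in absolute value by $C(1+v^2)$, with an absolute constant. Because $a\phi=0$, the function $y(t)=\int v(t)\phi$ satisfies $y(0)=0$, $y'(0)=\sqrt M$ and
\[
y''+My=b(t),\qquad b=-\int_Dv\,(\Delta^2\phi+\alpha\phi)-\int_D\phi\,v\log(A^{-2}+v^2).
\]
By (4.1), $|b(t)|\le C_0$, with $C_0$ independent of $A$ and $t$. From
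\[
y'(t)=\sqrt M\cos(\sqrt M\,t)+\int_0^t\cos\big(\sqrt M(t-s)\big)b(s)\,ds
\]
we see that $y'(t_j)\ge\sqrt M/2$ at each time $t_j=2\pi j/\sqrt M$, $j=0,1,\dots$, that does not exceed $\sqrt M/(2C_0)$. At such times
\[
E(t_j)\ge\tfrac12A^2y'(t_j)^2\ge\tfrac14E(0).
\]
Finally, $\log E(0)\le2M$. So, if $A$ is large and $0\le t\le\sqrt{\log E(0)}/(4C_0)$, one of these times satisfies $t_j\ge t$. Since $E$ is nonincreasing, $E(t)\ge\frac14E(0)$. This proves Theorem 1.3.

\end{document}
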